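\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Cth}{\mathbb{C}_3}
\newcommand{\oC}{\overline{\mathbb{C}_3}}
\newcommand{\oK}{\overline{K_3}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\soc}{\sigma_{\oC}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fB}{\mathfrak{B}}

\title[Three Cliques and Anti-Triangle-Signings]{Three Cliques, Anti-Triangle-Signings, and the Relation Algebra $56_{65}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodirsky, Guzm\'an-Pro, Jahn, Kone\v{c}n\'y, and Winkler showed that the complement of the generic circular triangle-free graph has a universal anti-triangle-signing. We give a short proof of this theorem from first principles. Our signing is read off from distances on a circle of circumference $6$. To embed a signed graph, we split it into three cliques and order its vertices along an acyclic digraph. The argument needs neither Truemper's theorem nor a forbidden subgraph characterization, and it covers countably infinite graphs too. We also derive the applications to circular chromatic numbers and to the relation algebra $56_{65}$.
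\end{abstract}

\maketitle

\section{Introduction}
In~\cite{BGJKW}, Bodirsky, Guzm\'an-Pro, Jahn, Kone\v{c}n\'y, and Winkler settle the last open case in the classification of network satisfaction problems for relation algebras with at most four atoms~\cite{BJKKW}. They do so by relating the algebra $56_{65}$ to signed graphs and to the generic circular triangle-free graph $\Cth$ of~\cite{BG}.\footnote{Graph theoretic notions are defined in Sections~\ref{sec:switching} and~\ref{sec:circular}, algebraic ones in Sections~\ref{sec:ra} and~\ref{sec:ra56}.} The purpose of the present paper is to give a simpler proof of their four theorems. The first two concern unsigned graphs.

\begin{theorem}\label{thm:signable}
The countable graphs that embed into $\Cth$ are exactly the countable triangle-free graphs with an anti-triangle-signable complement.
\end{theorem}

\begin{theorem}\label{thm:chromatic}
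A finite graph $G$ satisfies $\chi_c(G)<3$ if and only if adding some (possibly no) edges turns it into a triangle-free graph with an anti-triangle-signable complement.
\end{theorem}

We obtain both from the main theorem, which is stated in~\cite{BGJKW} for finite $G$.

\begin{theorem}\label{thm:main}
The graph $\oC$ has an anti-triangle-signing $\soc$ with the following property. Whenever $G$ is a finite or countably infinite $\oK$-free graph and $\sigma$ is an anti-triangle-signing of $G$, the signed graph $(G,\sigma)$ has a sign-preserving embedding into $(\oC,\soc)$.
\end{theorem}

The fourth theorem is the application to relation algebras.

\begin{theorem}\label{thm:ra}
Some square representation of $56_{65}$ is both universal and finitely bounded, and the network satisfaction problem for $56_{65}$ belongs to NP.
\end{theorem}

The proof of Theorem~\ref{thm:main} in~\cite{BGJKW}, the only earlier one we know of, starts from Theorem~\ref{thm:signable}. That theorem is obtained by a case analysis from two substantial results: Truemper's theorem~\cite{Tru}, and the description of $\Cth$ by forbidden induced subgraphs~\cite{BG}, which builds on a theorem of Pach~\cite{Pach}. The signing is then defined through a spanning tree, and its universality follows from results of Zaslavsky~\cite{Zas} and two perturbation lemmas.

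We use none of these results. Our main observation (Lemma~\ref{lem:cliques}) is that, after switching, $G$ consists of three cliques with sign $0$ inside the cliques and sign $1$ between them. We place the cliques on the arcs $(0,1)$, $(2,3)$, and $(4,5)$ of a circle of circumference $6$. All that remains is a system of inequalities between fractional parts, and this system has no directed cycle (Lemma~\ref{lem:acyclic}).

Several ingredients have precedents. The closest is the treatment of the algebra $51_{65}$ in~\cite{BJKKW}, where networks are also embedded by means of three classes and a linear order. There the classes come from an equivalence relation of the algebra. This relation is lost in $56_{65}$, and Lemma~\ref{lem:cliques} takes its place. Perturbing a colouring along an acyclic digraph goes back to Guichard~\cite{Gui}. Switching is realized by antipodal points in the circular colourings of Naserasr, Wang, and Zhu~\cite{NWZ}. From~\cite{BGJKW} we keep the idea of splitting $V(\Cth)$ into two dense sets, and the deduction of Theorems~\ref{thm:chromatic} and~\ref{thm:ra} follows the outline given there.

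\section{Signings, switching, and cliques}\label{sec:switching}
Graphs are simple and at most countable, and $\overline G$ is the complement of $G$. An \emph{embedding} is an isomorphism onto an induced subgraph. Cliques may be empty. A \emph{non-neighbour} of $v$ is a vertex that is neither equal nor adjacent to $v$. A graph is \emph{$\oK$-free} if it has no three pairwise non-adjacent vertices, that is, if the non-neighbours of each vertex form a clique. Chordless cycles in such a graph have length at most $5$.

A \emph{signing} of $G$ is a map $\sigma\colon E(G)\to\Z_2$, and $(G,\sigma)$ is then a \emph{signed graph}. The \emph{sign} $\sigma(C)$ of a path or cycle $C$ is the sum of the signs of its edges. We call $\sigma$ an \emph{anti-triangle-signing} if all triangles have sign $0$ and all longer chordless cycles have sign $1$. A graph with such a signing is \emph{anti-triangle-signable}. For brevity, $(G,\sigma)$ is \emph{admissible} if $G$ is $\oK$-free and $\sigma$ is an anti-triangle-signing.

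\emph{Switching over} $S\subseteq V(G)$ changes the sign of every edge between $S$ and $V(G)\setminus S$. The resulting signing is denoted by $\sigma^S$. A cycle contains an even number of such edges, so switching preserves admissibility.

\begin{definition}
A \emph{standard partition} of a signed graph is a partition of its vertices into cliques $V_0,V_1,V_2$ such that edges inside a part have sign $0$ and edges between different parts have sign $1$.
\end{definition}

\begin{lemma}\label{lem:cliques}
If $(G,\sigma)$ is admissible, then $(G,\sigma^S)$ has a standard partition for some $S\subseteq V(G)$.
\end{lemma}
\begin{proof}
Suppose that a set $W\subseteq V(G)$ contains a vertex $u$ adjacent to the rest of $W$. By switching over a subset of $W$ we can give sign $0$ to the edges from $u$ to the rest of $W$. Then all edges inside $W$ have sign $0$, because triangles do. If $G$ is complete, this yields the standard partition $V(G),\emptyset,\emptyset$.

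Otherwise, fix a vertex $v$ with a non-neighbour $w$. Let $Q$ be the clique of all non-neighbours of $v$, and put $U=V(G)\setminus Q$. By the previous paragraph, we may assume that all edges inside $U$ and all edges inside $Q$ have sign $0$. Two edges from a vertex of $U$ to $Q$ lie in a triangle whose third edge has sign $0$, so they have the same sign. Hence $U$ is the disjoint union of the sets
\begin{align*}
A_i&=\{u\in U: u\text{ has an edge of sign $i$ to }Q\}\qquad(i=0,1),\\
R&=\{u\in U: u\text{ has no neighbour in }Q\}.
\end{align*}
Note that $v\in R$, and that $R$ is a clique because it consists of non-neighbours of $w$.

\emph{Each $A_i$ is a clique.} Suppose that $x,y\in A_i$ are distinct and non-adjacent. If they have a common neighbour $q\in Q$, then $vxqy$ is a chordless $4$-cycle. If not, take neighbours $p,q\in Q$ of $x$ and $y$, respectively; then $vxpqy$ is a chordless $5$-cycle. In both cases the cycle has sign $i+i=0$, a contradiction.

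\emph{Each $r\in R$ is adjacent to all of $A_0$ or to all of $A_1$.} Otherwise $r$ has non-neighbours $a_0\in A_0$ and $a_1\in A_1$. As $w$ is a non-neighbour of $r$ too, $a_0a_1w$ is a triangle. Its sign is $\sigma(a_0a_1)+\sigma(a_0w)+\sigma(a_1w)=0+0+1$, a contradiction.

We can therefore distribute $R$ among $A_0$ and $A_1$ so as to partition $U$ into cliques $V_0\supseteq A_0$ and $V_1\supseteq A_1$. Put $V_2=Q$. The edges of sign $1$ are now exactly the edges between $V_1$ and $V_2$, and switching over $V_0$ makes the partition standard.
\end{proof}

Given a standard partition, we read its indices modulo $3$ and define the \emph{order digraph} on $V(G)$ as follows. For all $i$, all $x\in V_i$, and all $y\in V_{i+1}$, it has the arc
\[
x\to y\quad\text{if }xy\in E(G),\qquad\qquad y\to x\quad\text{if }xy\notin E(G).
\]
Thus two vertices in different parts are joined by exactly one arc, and two vertices in the same part by none.

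\begin{lemma}\label{lem:acyclic}
For a standard partition of an admissible signed graph, the order digraph has no directed cycle.
\end{lemma}
\begin{proof}
Let $x_1\to\dots\to x_n\to x_1$ be a shortest directed cycle, so $n\geq 3$. An arc between two non-consecutive vertices, in either direction, would give a shorter one. Hence non-consecutive vertices lie in the same part. For $n\geq5$ this puts both $x_3$ and $x_4$ in the part of $x_1$, contradicting $x_3\to x_4$.

If $n=4$, we may assume that $x_1,x_3\in V_i$ and $x_2,x_4\in V_{i+1}$. Then $x_1x_2$ and $x_3x_4$ are edges, whereas $x_2x_3$ and $x_4x_1$ are not. So $x_1x_2x_4x_3$ is a chordless $4$-cycle of sign $1+0+1+0=0$, a contradiction.

If $n=3$, the cycle meets each part once, so either every arc raises the index by one or every arc lowers it by one. In the first case its vertices form a triangle of sign $1$, and in the second they are pairwise non-adjacent. Both contradict admissibility.
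\end{proof}

\section{The generic circular triangle-free graph}\label{sec:circular}
The graph $\Cth$ has the vertices $e^{\mathrm{i}q}$ for $q\in\mathbb Q\cap(-\pi,\pi]$, two of them being adjacent if the angle between them exceeds $2\pi/3$. We move these vertices to a double cover of the unit circle. Let $d$ be the distance on the circle $\R/6\Z$, with values in $[0,3]$. Split $\mathbb Q\cap(-\pi,\pi]$ into two dense sets $D_0$ and $D_1$, and put
\[
X=\Bigl\{\tfrac{3q}{2\pi}+3j : j\in\{0,1\},\ q\in D_j\Bigr\}\subseteq\R/6\Z .
\]
The set $X$ is dense. Since $\pi$ is irrational, no two of its points differ by an integer.

We identify $X$ with $V(\Cth)$ through the bijection $x\mapsto e^{2\pi \mathrm{i}x/3}$. The angle between the vertices $x$ and $y$ is then $\frac{2\pi}{3}\min\{d(x,y),3-d(x,y)\}$. So distinct $x,y\in X$ are non-adjacent in $\oC$ exactly when $1<d(x,y)<2$.

\begin{definition}\label{def:signing}
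For an edge $xy$ of $\oC$, put
\[
\soc(xy)=\begin{cases}0&\text{if }d(x,y)<1,\\ 1&\text{if }d(x,y)>2.\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:admissible}
The signed graph $(\oC,\soc)$ is admissible.
\end{lemma}
\begin{proof}
Among three points of the unit circle, two are at an angle of at most $2\pi/3$, so $\oC$ is $\oK$-free. Let $C=x_1\dots x_n$ be a chordless cycle, with indices modulo $n$; then $n\le5$. By Definition~\ref{def:signing}, there are non-zero $\delta_k\in(-1,1)$ with
\[
x_{k+1}-x_k\equiv\delta_k+3\soc(x_kx_{k+1})\pmod 6.
\]
Summing over $k$ shows that $\delta=\delta_1+\dots+\delta_n$ satisfies $\delta\equiv3\soc(C)\pmod 6$. If $n=3$, then $|\delta|<3$, and so $\soc(C)=0$. If $n\geq4$, then the $\delta_k$ are all positive or all negative, as otherwise $|\delta_k+\delta_{k+1}|<1$ for some $k$ and $x_kx_{k+2}$ is a chord. Hence $0<|\delta|<5$, and so $\soc(C)=1$.
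\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:admissible}, $\soc$ is an anti-triangle-signing. Let $(G,\sigma)$ be admissible. Lemma~\ref{lem:cliques} gives a set $S$ and a standard partition $V_0,V_1,V_2$ of $(G,\sigma^S)$. By Lemma~\ref{lem:acyclic}, the transitive closure $\prec$ of the order digraph is a strict partial order.

Given $t\colon V(G)\to(0,1)$, define $g,f\colon V(G)\to\R/6\Z$ by
\[
g(x)=2i+t(x)\quad\text{for }x\in V_i,\qquad\qquad
f(x)=\begin{cases}g(x)+3&\text{if }x\in S,\\ g(x)&\text{if }x\notin S.\end{cases}
\]
We choose $t$ one vertex at a time so that $t$ is injective, $x\prec y$ implies $t(x)<t(y)$, and $f$ takes its values in $X$. This is possible: by transitivity of $\prec$, the finitely many earlier values leave a non-empty open interval for the next one, and $X$ is dense. Since $t$ is injective, so are $g$ and $f$.

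If $x\neq y$ lie in the same part, then $d(g(x),g(y))<1$. If $x\in V_i$ and $y\in V_{i+1}$, then
\[
d(g(x),g(y))=2+t(y)-t(x).
\]
By the definition of the order digraph, this number lies in $(2,3)$ if $xy$ is an edge, and in $(1,2)$ otherwise. So, for the signing $\sigma^S$, the map $g$ sends edges of sign $0$, non-edges, and edges of sign $1$ to pairs at a distance in $(0,1)$, $(1,2)$, and $(2,3)$, respectively.

Passing from $g$ to $f$ replaces a distance $\ell$ by $3-\ell$ if exactly one of the two vertices lies in $S$, and preserves it otherwise. The same statement therefore holds for $\sigma$ and $f$. In other words, $f$ is a sign-preserving embedding of $(G,\sigma)$ into $(\oC,\soc)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signable}]
If $G$ embeds into $\Cth$, then $\overline G$ embeds into $\oC$, so by Lemma~\ref{lem:admissible} it is $\oK$-free and inherits an anti-triangle-signing. For the converse, apply Theorem~\ref{thm:main} to $\overline G$.
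\end{proof}

Recall that the \emph{circular chromatic number} $\chi_c(G)$ is the infimum of all $r\ge1$ such that $V(G)$ can be mapped to a circle of circumference $r$ with adjacent vertices at distance at least $1$.

\begin{proof}[Proof of Theorem~\ref{thm:chromatic}]
By rescaling, a finite graph $G$ has $\chi_c(G)<3$ if and only if $V(G)$ can be mapped to a circle so that adjacent vertices are more than a third of the circumference apart. This property survives small perturbations, so the map can be taken to be injective with values in $V(\Cth)$. Hence $\chi_c(G)<3$ if and only if $G$ is a spanning subgraph of a graph that embeds into $\Cth$. Now apply Theorem~\ref{thm:signable}.
\end{proof}

\section{Relation algebras}\label{sec:ra}
We recall only what is needed for Theorem~\ref{thm:ra}; the axioms can be found in~\cite{Mad}. A \emph{relation algebra} $\bA$ is a Boolean algebra on a set $A$, expanded by an identity element $\mathrm{id}$, a converse operation, and a composition $\circ$ that distributes over joins. We assume that $\bA$ is finite, that $\mathrm{id}$ is an atom, and that every element is its own converse. A triple $(a,b,c)$ of atoms is \emph{allowed} if $c\leq a\circ b$, and \emph{forbidden} otherwise.

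A \emph{representation} $\fB$ of $\bA$ interprets each $a\in A$ as a binary relation $a^\fB$ on a set $B$ so that all operations get their set-theoretic meaning, with complements taken inside the relation $\top^\fB$ of the top element. It is \emph{square} if $\top^\fB=B^2$. It is \emph{finitely bounded} if the finite structures that embed into it are described by finitely many forbidden finite substructures.

Call a map $\lambda$ from $B^2$ to the atoms a \emph{labelling} if it is symmetric and takes the value $\mathrm{id}$ exactly on the diagonal. It determines a structure with the relations $\{(x,y):\lambda(x,y)\le a\}$ for $a\in A$. Because composition distributes over joins, the square representations are precisely the structures of those labellings that satisfy, for all $x,y\in B$ and all atoms $a,b$,
\begin{equation}\label{eq:rep}
(a,b,\lambda(x,y))\text{ is allowed}\iff \lambda(x,z)=a\text{ and }\lambda(z,y)=b\text{ for some }z\in B.
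\end{equation}

A \emph{network} is a finite set $V$ with a map $h\colon V^2\to A$. It is \emph{satisfiable in $\fB$} if some $s\colon V\to B$ has $(s(x),s(y))\in h(x,y)^\fB$ for all $x,y\in V$, and \emph{satisfiable} if this holds in some representation. The \emph{network satisfaction problem} asks whether a given network is satisfiable. A representation is \emph{universal} if all satisfiable networks are satisfiable in it.

Every satisfiable network is satisfiable in a square representation. Indeed, $\top^\fB$ is an equivalence relation, the image of $s$ lies in one of its classes, and the restriction of $\fB$ to that class is a square representation.

\section{The relation algebra \texorpdfstring{$56_{65}$}{56\textunderscore 65}}\label{sec:ra56}
The algebra $56_{65}$ has the atoms $\mathrm{id},N,0,1$. Its forbidden triples are the permutations of $(N,N,N)$, of $(1,1,1)$, of $(0,0,1)$, and of $(\mathrm{id},a,b)$ with $a\neq b$. As in~\cite{BGJKW}, we identify labellings with signed graphs: $N$ marks the non-edges, and $0$ and $1$ mark the edges of these signs.

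\begin{lemma}\label{lem:rep}
The signed graph $(\oC,\soc)$ is a square representation of $56_{65}$.
\end{lemma}
\begin{proof}
We check~\eqref{eq:rep}. It is immediate if $a$ or $b$ is $\mathrm{id}$, and for $x=y$ it follows from the density of $X$. So let $x\ne y$ and $a,b\in\{0,N,1\}$. After rotating and reflecting the circle, together with $X$, we have $x=0$ and $y=k+\theta$ with $k\in\{0,1,2\}$ and $0<\theta<1$.

Let $\alpha(0),\dots,\alpha(5)$ be $0,N,1,1,N,0$, so that $\lambda(x,y)=\alpha(k)$. Every other point of $X$ has the form $z=j+\varphi$ with $j\in\Z_6$ and $\varphi\in(0,1)\setminus\{\theta\}$. We have $\lambda(x,z)=\alpha(j)$ and $\lambda(z,y)=\alpha(j-m)$, where $m=k$ if $\varphi>\theta$ and $m=k+1$ if $\varphi<\theta$. By density, every $j$ occurs with both values of $m$. The pairs $\alpha(j)\,\alpha(j-m)$ are as follows.
\[
\begin{array}{c|cccccc}
 &j=0&j=1&j=2&j=3&j=4&j=5\\\hline
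m=0&00&NN&11&11&NN&00\\
m=1&00&N0&1N&11&N1&0N\\
m=2&0N&N0&10&1N&N1&01\\
m=3&01&NN&10&10&NN&01
\end{array}
\]
The pairs missing from both row $k$ and row $k+1$ are $01$ and $10$ if $\alpha(k)=0$, only $NN$ if $\alpha(k)=N$, and $00$ and $11$ if $\alpha(k)=1$. These match the forbidden triples.
\end{proof}

The next proposition and its argument are from~\cite[Section~5]{BGJKW}. We only merge the cases of $4$-cycles and $5$-cycles.

\begin{prop}\label{prop:admissible}
Every square representation $(G,\sigma)$ of $56_{65}$ is admissible.
\end{prop}
\begin{proof}
The forbidden triples exclude $\oK$ and triangles of sign $1$. Let $C$ be a chordless cycle of length at least $4$, made up of a path $xvy$ and a path $P$ from $x$ to $y$. Since $\lambda(x,y)=N$, condition~\eqref{eq:rep} provides a path $xwy$ with $\sigma(xwy)\neq\sigma(xvy)$. Then $w$ is a non-neighbour of $v$, as otherwise one of the triangles $xvw$ and $yvw$ would have sign $1$. The inner vertices of $P$ are non-neighbours of $v$ as well, so every vertex of $P$ is adjacent or equal to $w$.

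With the convention $\sigma(ww)=0$, every edge $uu'$ of $P$ thus satisfies $\sigma(uu')=\sigma(uw)+\sigma(wu')$. Summing along $P$ gives $\sigma(P)=\sigma(xwy)\ne\sigma(xvy)$, that is, $\sigma(C)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ra}]
Let $\fB$ be the square representation from Lemma~\ref{lem:rep}. If a network $(V,h)$ is satisfiable, then it has a satisfying map into a square representation. By Proposition~\ref{prop:admissible}, the image of this map induces an admissible signed graph, which embeds into $\fB$ by Theorem~\ref{thm:main}. Hence $\fB$ is universal.

Next, consider a finite structure all of whose substructures with at most five elements embed into $\fB$. Those with at most two elements show that it comes from a signed graph, and those with at most five show that this signed graph is admissible. By Theorem~\ref{thm:main}, the structure embeds into $\fB$. As $A$ is finite, there are only finitely many structures with at most five elements up to isomorphism, so $\fB$ is finitely bounded.

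Finally, the first paragraph shows that $(V,h)$ is satisfiable if and only if there is a map $s$ from $V$ onto an admissible signed graph whose labelling satisfies $\lambda(s(x),s(y))\le h(x,y)$ for all $x,y\in V$. Admissibility depends only on sets of at most five vertices, so this certificate can be verified in polynomial time.
\end{proof}

\section{Conclusion}
An explicit signing also answers a question from~\cite[Section~6]{BGJKW}. Let $G_1$ be the graph formed by the edges of sign $1$ in $(\oC,\soc)$. The question asks for the complexity of $\mathrm{CSP}(G_1)$, the problem of deciding whether a finite graph has a homomorphism to $G_1$. It does not matter whether we use our signing or that of~\cite{BGJKW}, since in both cases the finite induced signed subgraphs are, up to isomorphism, exactly the finite admissible signed graphs.

\begin{corollary}
A finite graph $G$ has a homomorphism to $G_1$ if and only if $\chi_c(G)<3$. In particular, $\mathrm{CSP}(G_1)$ is NP-complete.
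\end{corollary}
\begin{proof}
Two points of the dense set $X$ are adjacent in $G_1$ exactly when they are more than a third of the circumference of $\R/6\Z$ apart. The first claim therefore follows as in the proof of Theorem~\ref{thm:chromatic}. Deciding whether a finite graph satisfies $\chi_c(G)<3$ is NP-complete by a theorem of Bodirsky and Guzm\'an-Pro~\cite{BG}.
\end{proof}

\end{document}
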